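# Merge, trim, reject: a short proof of fast no-regret learning in Colonel Blotto

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beaglehole, Hopkins, Kane, Liu and Lovett showed that randomized weighted majority can be approximately sampled in Colonel Blotto, and in other monotone resource allocation games, in time polylogarithmic in the number of soldiers. We give a shorter proof. It uses sorted lists, a telescoping sum, and the inequality $\sum z_i^\gamma\le(\sum z_i)^\gamma$. The resulting sampler is exact and faster.

## 1. The theorem, previous work, and what is new

### Setting

Write $\mathbb N=\{0,1,\dots\}$ and $|x|=\sum_h x_h$. A player allocates $n\ge1$ soldiers to $k\ge2$ battlefields, so her action set is
$$P=\{x\in\mathbb N^k:|x|=n\}.$$
Put $\Lambda=k\lceil\log_2(n+1)\rceil$. Then $|P|\le e^\Lambda$.

In round $t\le T$ she earns $R_t(x)=\sum_h r_{t,h}(x_h)$, where each $r_{t,h}$ is nondecreasing with at most $q$ constant pieces. The opponents determine $R_t$. They may adapt to the past, but do not see her current draw.

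We assume $|R_t(x)|\le L$ for $|x|\le n$. Including partial allocations in this bound is implicit in the source's proof, and is automatic for nonnegative battlefield rewards. In *Colonel Blotto*, each battlefield awards a positive integer prize to whichever of the $m$ players sends the most soldiers. Thus $q=2$, and we take $L\ge1$.

*Randomized weighted majority* (RWM) with rate $\eta=\ln(1/\beta)$ draws its action from
$$\mu_t(x)\propto\exp\Big(\eta\sum_{\tau<t}R_\tau(x)\Big).$$
The variant *$\delta$-RWM* may err by $\delta$ in total variation in each round.

As in the source, real arithmetic, exponentiation and uniform random draws have unit cost. Inside time bounds, $\log z$ means $\log_2(2+z)$.

### The theorem to be proved

**Main theorem of [1]** (Theorem 1.2 and Corollary 1.3; formally Corollaries 4.9 and 4.10). *In Colonel Blotto, $T$ rounds of $\delta$-RWM at the no-regret rate can be run in time $\tilde O(T^3Lk\log n/\delta)$, and also in time $\tilde O(Tnk)$. With probability $1-\rho$, regret*
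$$O\Big(L\sqrt T\big(\sqrt{k\log n}+\sqrt{\log(1/\rho)}\big)\Big)\tag{1}$$
*is achieved in time*
$$O\Big(Tk\big(\min\{n\log n,\ T^2L\log(TL)\log n\}+m\big)\Big).\tag{2}$$
*Self-play for $T=O(kL^2\varepsilon^{-2}\log(mn/\rho))$ rounds gives an $\varepsilon$-coarse correlated equilibrium, or an $\varepsilon$-Nash equilibrium in the two-player zero-sum case. For two players this takes time $\tilde O(L^7k^4\varepsilon^{-6}\log^4n)$ or $\tilde O(nk^2L^2\varepsilon^{-2})$.*

The no-regret rate is $\eta=L^{-1}\sqrt{\Lambda/T}$. (The source writes it without the normalizing factor $1/L$.) Like the source, we may assume $T\ge\Lambda$, since otherwise any fixed action satisfies (1).

The source deduces this theorem from a sampler for general monotone games, its Theorem 4.1. We work in that generality too. Its matroid and dueling results are separate applications of published Markov chain samplers and are not treated here.

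### Previous work

The only proof of the polylogarithmic bound that I know is the one in [1]; I could not search the literature. It has four components:

1. a search procedure that approximates a monotone function given by an oracle;
2. a data structure providing that oracle for convolutions of step functions;
3. a dynamic program for approximate partition functions;
4. a backward conditional sampler, with a second error analysis in total variation.

Exact dynamic programming and kernel methods [2, 3] take time polynomial in $n$.

I borrow several ideas from work on knapsack: merging and trimming lists [4], overcounting and then rejecting [5], compressing cumulative counts [6], and merging along a balanced tree [7].

### What is new

**Theorem 1.** *Let $\phi_1,\dots,\phi_k$ be nondecreasing functions on $\{0,\dots,n\}$, each given as a sorted list of at most $p$ constant pieces. Suppose we are given $H$ with*
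$$H\ge\Lambda+\sum_h\big(\phi_h(x_h)-\phi_h(0)\big)\quad\text{for all }x\in P.$$
*After $O(k\min\{p,n\})$ preprocessing, one can run independent trials, each succeeding with probability at least $1/e$. A successful trial returns an exact sample from $\mu(x)\propto\exp\sum_h\phi_h(x_h)$ on $P$. The cost of a trial can be taken to be any of the following:*

- *(a) $O(kS^2\log(S+p))$, where $S=H\log^2k$;*
- *(b) $O(kS\min\{S,p\}\log(S+p))$, where $S=Hk\log k$;*
- *(c) $O(kn\log n)$, in which case the trial never fails.*

This implies the main theorem with better bounds for Blotto:

| | Source | This paper |
|---|---|---|
| $T$ rounds of $\delta$-RWM | $\tilde O(T^3Lk\log n/\delta)$ | $\tilde O(T^2k^2\log n\,\log(1/\delta))$ |
| Two-player equilibrium | $\tilde O(L^7k^4\varepsilon^{-6}\log^4n)$ | $\tilde O(L^4k^4\varepsilon^{-4}\log^3n)$ |

Two observations make the proof short.

First, by monotonicity it suffices to choose one *threshold* per battlefield and spread the leftover soldiers uniformly. The thresholds are drawn in a single forward pass over short lists, followed by one rejection step. This removes the convolution oracle, the search over soldier counts, and the backward sampler with its error analysis.

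Second, we measure the trimming error in the *exponent*. Merging two lists then does not increase it.

## 2. Proof of Theorem 1

### Thresholds

Rescale the weights by setting
$$g_h(j)=\exp\big(\phi_h(j)-\phi_h(0)+H/k\big),\qquad g(x)=\prod_hg_h(x_h),\qquad Z=\sum_{x\in P}g(x).$$
Then $\mu=g/Z$, each $g_h\ge e^{H/k}>1$, and $Z\le e^{2H}$.

Let $c_h(0)=g_h(0)$, and let $c_h(j)=g_h(j)-g_h(j-1)$ for $j\ge1$. These jumps are nonnegative, and at most $p$ of them are nonzero for each $h$. Writing $c(b)=\prod_hc_h(b_h)$, telescoping gives
$$g(x)=\sum_{0\le b\le x}c(b).\tag{3}$$

Let $K(s)$ count the ways to allocate the remaining soldiers once $s$ are committed:
$$K(s)=\binom{n-s+k-1}{k-1}\quad(0\le s\le n),\qquad K(s)=0\quad(s>n).$$
This function is nonincreasing.

### The algorithm

Fix a binary tree with $d$ levels whose leaves are the battlefields. Identify each vertex $v$ with the set of leaves below it. Put
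$$\alpha=\Big(1+\frac1{2H}\Big)^{1/d}.$$

At each vertex $v$ we build a list of entries $(s,w,a)$, with a *label* $s\in\{0,\dots,n\}$, a *weight* $w>0$, and a *witness* $a\in\mathbb N^v$. For any list, $F(y)$ denotes the total weight of its entries with label at most $y$.

Work upward from the leaves. At each vertex apply **Start** or **Merge**, and then **Trim**.

- **Start.** At leaf $h$, list $(j,c_h(j),j)$ for every $j$ with $c_h(j)>0$.
- **Merge.** At an internal vertex, list $(s'+s'',\,w'w'',\,(a',a''))$ for every pair of entries, one from each child, with $s'+s''\le n$.
- **Trim.** Sort by label and compute $F$. Repeatedly take the smallest ungrouped label $s$, and form a group of all ungrouped entries whose label $t$ satisfies $F(t)\le F(s)^\alpha$. Then replace each group by one entry. This entry has the group's smallest label, its total weight, and the witness of a member chosen with probability proportional to weight.

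Every list has $F(0)\ge e^{H/k}>1$: this holds at Start, Merge multiplies the values $F(0)$, and Trim cannot decrease $F$. In particular, the groups are nonempty.

At the root, conclude as follows.

- **Reject or output.** Let $\widehat Z=\sum wK(s)$, summed over the root list. Choose an entry $(s,w,a)$ with probability $wK(s)/\widehat Z$. Accept it with probability $K(|a|)/K(s)$, and otherwise fail. On acceptance, output $a$ plus a uniformly random allocation of the remaining $n-|a|$ soldiers.

### The output is exact

Labels and weights are deterministic; only witnesses are random. Every entry satisfies $s\le|a|$, so the acceptance probability is at most $1$. Moreover, each list at $v$ satisfies
$$\sum_{(s,w,a)}w\Pr[a=b]=\prod_{h\in v}c_h(b_h)\qquad(b\in\mathbb N^v,\ |b|\le n).\tag{4}$$
This holds at Start. Merge preserves it because the children use independent randomness, and an omitted pair has $|a'|+|a''|\ge s'+s''>n$. Trim preserves each group's contribution to the left side.

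By (4) and (3), a trial outputs a given $x\in P$ with probability
$$\sum_{b\le x}\ \sum_{(s,w,a)}\frac{wK(s)}{\widehat Z}\cdot\Pr[a=b]\cdot\frac{K(|b|)}{K(s)}\cdot\frac1{K(|b|)}
=\sum_{b\le x}\frac{c(b)}{\widehat Z}=\frac{g(x)}{\widehat Z}.$$
So the trial succeeds with probability $Z/\widehat Z$, and its output conditioned on success has law $\mu$.

### A trial succeeds with probability at least $1/e$

For a list at $v$ and $0\le y\le n$, define, for the analysis only,
$$f(y)=\sum_{(s,w,a)}w\cdot\#\{u\in\mathbb N^v:s+|u|=y\},\qquad
Z_v(y)=\sum_{x\in\mathbb N^v,\,|x|=y}\ \prod_{h\in v}g_h(x_h).$$
Say that the list *has exponent* $\gamma\ge1$ if $f(y)\le Z_v(y)^\gamma$ for all such $y$. Since $Z_v(y)\ge1$, it then also has every larger exponent. We use the inequality
$$\sum_i z_i^\gamma\le\Big(\sum_i z_i\Big)^\gamma\qquad(z_i\ge0,\ \gamma\ge1).\tag{5}$$

*Start gives exponent 1*, because $f=g_h=Z_{\{h\}}$.

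*Merge preserves the exponent.* If the lists at both children $v',v''$ have exponent $\gamma$, then (5) gives
$$f(y)=\sum_{j=0}^yf'(j)f''(y-j)\le\sum_{j=0}^y\big(Z_{v'}(j)Z_{v''}(y-j)\big)^\gamma\le Z_v(y)^\gamma.$$

*Trim multiplies the exponent by at most $\alpha$.* Given $y$, consider the last group whose smallest label $s$ is at most $y$, and let $t$ be its largest label. Then
$$F_{\rm new}(y)=F(t)\le F(s)^\alpha\le F(y)^\alpha.$$
In the definition of $f$, the last coordinate of $u$ is determined by the others, so
$$f(y)=\sum_{u\in\mathbb N^{|v|-1},\ |u|\le y}F(y-|u|).$$
Hence $f_{\rm new}\le f^\alpha$, again by (5).

There are $d$ levels, so every list has exponent $\alpha^d=1+1/(2H)$. Also $Z_v(n)\le Z$, as one sees by padding allocations with zeros. Therefore every list, before or after trimming, satisfies
$$F(n)\le f(n)\le Z^{1+1/(2H)}\le eZ.\tag{6}$$
For the final root list, $f(n)=\widehat Z$. Thus $Z/\widehat Z\ge1/e$.

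### Running time

By (6) and the lower bound on $F(0)$, the values of $\ln F$ lie in $[H/k,\,3H]$. From the start of one group to the start of the next, $\ln F$ grows by a factor greater than $\alpha$. So a trimmed list has at most
$$1+\frac{\ln(3k)}{\ln\alpha}=O(dH\log k)$$
entries.

Store a merged witness as two pointers. Merging and trimming lists of lengths $A$ and $B$ then costs $O(AB\log(AB))$, and there are $k-1$ merges.

- A balanced tree has $d=O(\log k)$, which gives (a).
- The tree that adds one battlefield at a time has $d=k$. Each of its merges involves a leaf list, of length $O(\min\{S,p\})$. This gives (b).

The remaining costs fit within these bounds. Leaf groups are formed once, in a linear scan, and each of their witnesses is drawn from the cumulative weights in time $O(\log p)$. The $O(S)$ required values of $K$ cost $O(k)$ each. By stars and bars, a uniform allocation of $r$ soldiers is a uniform $(k-1)$-subset of $r+k-1$ positions, which can be drawn and sorted in time $O(k\log(n+k))$.

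Part (c) is the standard exact method, also used in [1]. Compute $Z_{\{1,\dots,h\}}=Z_{\{1,\dots,h-1\}}*g_h$ for all $h$ by fast Fourier transform. For $h=k,\dots,2$, with $y$ soldiers left, choose $x_h=j$ with probability
$$g_h(j)\,Z_{\{1,\dots,h-1\}}(y-j)\big/Z_{\{1,\dots,h\}}(y),$$
and give the rest to battlefield 1. These probabilities multiply to $g(x)/Z$. ∎

## 3. Proof of the main theorem

**Implementing $\delta$-RWM.** In round $t$, apply Theorem 1 with
$$\phi_h=\eta\sum_{\tau<t}r_{\tau,h},\qquad p=Tq,\qquad H=\Lambda+2\eta TL.\tag{7}$$
Play the first successful output among $\lceil e\ln(1/\delta)\rceil$ trials, or a fixed action if all fail. All fail with probability at most $\delta$, so this implements $\delta$-RWM for any $\eta$. With method (c), one trial suffices. Updating the step functions costs $O(k\min\{p,n\})$ per round.

At the no-regret rate, $H\le3\sqrt{T\Lambda}\le3T$ and $k\le T$. So (a) and (c) give total time
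$$O\Big(Tk\min\big\{n\log n,\ \ Tq+T\Lambda\log^4k\,\log(Tq)\log(1/\delta)\big\}\Big).\tag{8}$$
For Blotto, $q=2$, and reading the opponents' moves adds $O(Tkm)$. Thus (8) gives the first row of the table and the bound $\tilde O(Tnk)$. Since $k\le T$ and $L\ge1$, it also gives $\tilde O(T^3Lk\log n/\delta)$.

**Regret.** We recall the standard argument [8]. Hoeffding's lemma gives
$$\ln\mathbb E_{\mu_t}e^{\eta R_t}\le\eta\,\mathbb E_{\mu_t}R_t+\eta^2L^2/2.$$
Summed over $t$, the left sides telescope to
$$\ln\Big(\frac1{|P|}\sum_{x\in P}e^{\eta\sum_tR_t(x)}\Big)\ge\eta\max_{x\in P}\sum_tR_t(x)-\Lambda.$$
Sampling error changes each conditional expected reward by at most $2\delta L$. By the Azuma–Hoeffding inequality, with probability at least $1-\rho$ the total reward falls short of the sum of its conditional expectations by at most $L\sqrt{2T\ln(1/\rho)}$. In that event,
$$\operatorname{Reg}_T\le\frac\Lambda\eta+\frac{\eta L^2T}2+2\delta LT+L\sqrt{2T\ln(1/\rho)}.\tag{9}$$
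At the no-regret rate, with $\delta\le\sqrt{\Lambda/T}$, this is (1).

**The explicit bound (2).** Take $\delta=\sqrt{\Lambda/T}$. Then $\Lambda\log(1/\delta)=O(T)$, so the second term of the minimum in (8) is $O(T^2\log^4k\,\log T)$.

If $n\ge k$, the player can earn at least $k-2$ when all opponents use only the least valuable battlefield. Hence $\log^4k=O(L)$, and (2) follows. If $n<k$, then $n\le T$, and the term $n\log n$ already gives (2).

**Equilibria.** Let $0<\varepsilon\le2L$, since larger $\varepsilon$ is trivial, and let $n$ be the largest army. Have all $m$ players run the algorithm for
$$T=\big\lceil C(L/\varepsilon)^2(\Lambda+\ln(m/\rho))\big\rceil$$
rounds, where $C$ is a large constant. By (1) and a union bound, every regret is at most $\varepsilon T/2$ with probability at least $1-\rho$.

The empirical distribution of the joint actions is then an $\varepsilon$-coarse correlated equilibrium, by definition. In a two-player zero-sum game with payoff $R$, adding the two regret inequalities gives
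$$\max_xR(x,\bar y)-\min_yR(\bar x,y)\le\varepsilon$$
for the empirical strategies $\bar x,\bar y$. So they form an $\varepsilon$-Nash equilibrium.

Substituting $T$ into (2), once per player, gives the source's equilibrium bounds. Substituting it into (8) gives the second row of the table. ∎

## 4. Comparison with the source's general sampler

This section is not needed for the proof above. With $p=Tq$, Theorem 4.1 of [1] states a per-round cost of $O(\min\{kn\log n,\ \mathcal C(M)\})$, where
$$\mathcal C(M)=k\min\{p,n\}+kM\min\{M,p\}\log(M+p)\log n.$$
Here $M$ counts the pieces of an approximate partition function. The printed value is $M_0=\eta TL/\delta$, but the count in the source's proof omits two factors:

- The approximations are made to accuracy $\delta/(8k^2)$, not $\delta$. Lemma 4.3 there requires $\delta/(2k)$, and Approx-DP divides by a further $4k$.
- The range of a partition function also reflects the number of allocations. Even with zero rewards, its values at $n$ and $0$ have ratio $\binom{n+k-1}{k-1}$.

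The source's argument therefore establishes its Theorem 4.1 with $M_1=k^2H/\delta$ in place of $M_0$, where $H$ is as in (7).

**We obtain that theorem for all parameters.** Use (b) and (c), and note that $Hk\log k\,\log(1/\delta)=O(M_1)$.

**We also recover the printed formula, up to logarithms, whenever RWM has a nontrivial guarantee.** Suppose that
$$T\ge\Lambda\qquad\text{and}\qquad\delta\Lambda/T\le\eta L\le q/\delta.$$
Then $\Lambda\le\min\{M_0,p\}$ and $\delta^2M_0\le\min\{M_0,p\}$, so
$$H^2=(\Lambda+2\delta M_0)^2=O(M_0\min\{M_0,p\}).$$
Thus (a) gives $\mathcal C(M_0)$ with the factor $\log n$ replaced by $\log^4k\,\log(1/\delta)$.

Outside this range I claim the corrected formula, not the printed one. There the right side of (9) is already at least $LT/2$, so no regret or equilibrium guarantee is affected.
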